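\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{notation}{Notation}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{f}}
\newcommand{\tT}{\widetilde T}
\newcommand{\tH}{\widetilde H}
\newcommand{\tg}{\widetilde g}
\newcommand{\eps}{\epsilon}
\newcommand{\event}{\mathcal{E}}

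\begin{document}

\title[Transverse increments in FPP]{A Short Proof of Sharp Bounds on Transverse Increments in Two-dimensional First Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider first passage percolation on $\ZZ^2$. Suppose that passage times over distance $r$ fluctuate, with exponential tails, on a scale $\sigma(r)$ of roughly power growth, and that the limit shape is curved near a given direction. Gangopadhyay proved that moving one endpoint a distance $(r\sigma(r))^{1/2}$ along the tangent of the limit shape then changes the passage time by a random amount of order $\sigma(r)$, up to subpolynomial factors. We give a short, self-contained proof of both his upper bound and his lower bound, and we remove the correction factors from both. The proof rests on one chaining estimate. Applied at a point where the nonrandom fluctuation is nearly worst, it shows that this fluctuation is $O(\sigma)$. Applied again, it controls geodesics and increments.
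\end{abstract}

\subjclass[2020]{Primary 60K35; Secondary 82B43}
\keywords{first passage percolation, transverse increments, nonrandom fluctuations}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main result of \cite{Gan}, which determines the size of transverse increments in the first passage percolation (FPP) model of \cite{HW} under hypotheses of concentration and curvature.

\subsection{A brief description of the model}

The nearest-neighbor edges of $\ZZ^2$ carry i.i.d.\ nonnegative weights. Their common law has no atoms and has a finite exponential moment. For $x,y\in\ZZ^2$, the \emph{passage time} $T(x,y)$ is the least total weight of a lattice path from $x$ to $y$. Almost surely it is attained \cite{WR}, by a unique self-avoiding path called the \emph{geodesic}. For $x,y\in\RR^2$ put
\[
T(x,y):=T(\lfloor x\rfloor,\lfloor y\rfloor),\qquad h(x):=\Exp T(0,x),
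\]
with integer parts taken coordinatewise. It is classical \cite{Kes} that there is a norm $g$ on $\RR^2$ with
\begin{equation}\label{eq:shape}
h(x)=g(x)+o(|x|)\qquad\text{as }|x|\to\infty,
\end{equation}
where $|\cdot|$ is the Euclidean norm. The unit ball $\mathcal B$ of $g$ is the \emph{limit shape}, and $h-g$ is the \emph{nonrandom fluctuation}.

The only other outside result that we use is Harris's inequality \cite{Har}: increasing events of independent random variables are positively correlated.

\subsection{Heuristics of the main results}

Suppose that passage times over distance $r$ fluctuate by $\sigma(r)$. If $\partial\mathcal B$ is curved, a sideways displacement $W$ over distance $r$ costs about $W^2/r$. The two effects balance when $W$ equals
\[
\Delta(r):=(r\sigma(r))^{1/2}.
\]
Two points at tangential distance $L$ should therefore be served by different parts of the environment over a length $\Delta^{-1}(L)$, and their passage times from a remote source should differ by about $\sigma(\Delta^{-1}(L))$. For $\sigma(r)=r^\chi$ this is $L^{\chi/\xi}$, where $\xi=(1+\chi)/2$ as in the scaling relation of \cite{Cha}.

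\subsection{Advanced assumptions}

Our hypotheses are those of \cite{Gan}; see also \cite{AleGeo}. They concern a function $\sigma:(0,\infty)\to(0,\infty)$.

\begin{assumption}
There are $C,c>0$ such that, whenever $x,y\in\RR^2$, $|x-y|\ge C$ and $t>0$,
\begin{equation}\tag{A1}\label{A1}
\Prob\big(|T(x,y)-h(x-y)|\ge t\sigma(|x-y|)\big)\le Ce^{-ct}.
\end{equation}
\end{assumption}

\begin{assumption}
There are $C,c>0$ and $0<\alpha\le\beta<1$ such that, for $r>s>0$,
\begin{equation}\tag{A2}\label{A2}
c(r/s)^\alpha\le\sigma(r)/\sigma(s)\le C(r/s)^\beta .
\end{equation}
\end{assumption}

\begin{assumption}
There are $C,\eps_0>0$ such that, whenever $x,y\in\RR^2$ and $|x-y|\ge C$, and for each choice of sign,
\begin{equation}\tag{A3}\label{A3}
\Prob\big(\pm(T(x,y)-h(x-y))\ge\eps_0\sigma(|x-y|)\big)\ge\eps_0 .
\end{equation}
\end{assumption}

As in \cite{Gan}, we take $\sigma$ to be continuous and nondecreasing. This loses nothing, because $\int_0^r\sigma(s)s^{-1}\,ds$ is comparable to $\sigma(r)$.

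\begin{definition}
Let $\be_\theta$ be the unit vector in direction $\theta$. If $\partial\mathcal B$ is differentiable in that direction, let $\bt_\theta$ be its counterclockwise unit tangent there. We call $\theta_0$, or $\be_{\theta_0}$, \emph{good} if there are $C,c,\delta>0$ such that, for $|\theta-\theta_0|<\delta$, the boundary $\partial\mathcal B$ is differentiable in direction $\theta$ and
\begin{equation}\label{eq:good}
cs^2\le g(\be_\theta+s\bt_\theta)-g(\be_\theta)\le Cs^2\qquad\text{for }|s|\le\delta.
\end{equation}
\end{definition}

In \cite{Gan} such a direction is said to be of both type I and type II. The good vectors form an open symmetric subset of the circle, and the constants in \eqref{eq:good} can be chosen uniformly on its compact subsets.

\subsection{Main results}

\begin{theorem}\label{thm:up}
Let $\theta_0$ be good, and assume \eqref{A1} and \eqref{A2}. Put
\[
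\mathcal D(n,L):=\max_{0\le s,s'\le L}\big|T(0,n\be_{\theta_0}+s\bt_{\theta_0})-T(0,n\be_{\theta_0}+s'\bt_{\theta_0})\big|.
\]
There are $C,c,L_0>0$ such that, for $L_0\le L\le\Delta(n)$ and $t>0$,
\[
\Prob\big(\mathcal D(n,L)\ge t\sigma(\Delta^{-1}(L))\big)\le Ce^{-ct}.
\]
\end{theorem}

\begin{theorem}\label{thm:low}
Let $\theta_0$ be good, and assume \eqref{A1}, \eqref{A2} and \eqref{A3}. There are $c,L_0>0$ such that, for $L_0\le L\le\Delta(n)$,
\[
\Var\big(T(0,n\be_{\theta_0})-T(0,n\be_{\theta_0}+L\bt_{\theta_0})\big)\ge c\,\sigma^2(\Delta^{-1}(L)).
\]
\end{theorem}

Replacing $t$ by $t(\log L)^\eta$ in Theorem~\ref{thm:up} gives \cite[Theorem~1.1]{Gan}, for every $\eta\in(0,1]$. Theorem~\ref{thm:low} implies \cite[Theorem~1.2]{Gan}, which has $\exp(-(\log L)^\nu)$, with $\nu\in(1/2,1)$, in place of $c$.

\begin{corollary}
In the setting of Theorem~\ref{thm:low}, suppose that $\sigma(r)=r^{\chi+o(1)}$, and let $\xi=(1+\chi)/2$. Then the variance there is $L^{2\chi/\xi+o(1)}$ as $L\to\infty$, uniformly in $n\ge\Delta^{-1}(L)$. If $\sigma(r)$ is comparable to $r^\chi$, the variance is comparable to $L^{2\chi/\xi}$.
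\end{corollary}

\begin{proof}
By the two theorems, the variance is comparable to $\sigma^2(\Delta^{-1}(L))$.
\end{proof}

The proof in \cite{Gan}, the only earlier one known to us, makes two passes. It begins with the bound $h-g=O(\sigma\log)$ supplied by the convex hull method of \cite{Ale97}, and deduces wandering and increment bounds with logarithmic losses. These feed a count of coarse-grained skeletons and a new iteration of the convex hull method, which lower $\log$ to $\log^\eta$. The increment bound is then proved a second time. The lower bound needs in addition a stopped wet region, a polygonal approximation of a $g$-sphere and a conditional covariance estimate.

We make one pass and use none of these constructions. Section~\ref{sec:prelim} proves a chaining estimate, and Section~\ref{sec:nrf} obtains $h-g=O(\sigma)$ from it directly. Wandering and increment bounds follow in Sections~\ref{sec:wand} and~\ref{sec:up}. Section~\ref{sec:low} proves the lower bound by resampling one rectangle. The application to long-range correlations in \cite{Gan} is not treated here.

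\section{Preliminary bounds on passage times}\label{sec:prelim}

From now on \eqref{A1} and \eqref{A2} are in force. We redefine $\sigma(r):=\sigma(1)$ for $0\le r\le1$, and use \eqref{A2} only for $r\ge s\ge1$. The letter $S$ denotes a compact set of good vectors. Positive constants $C,c$ may change from line to line; unless we say otherwise, they depend only on the model and on $S$. We write $a\asymp b$ for $cb\le a\le Cb$, and $\hat v:=v/|v|$.

Two conventions dispose of rounding errors. First, we work with
\[
H(x):=\sup_{u\in\RR^2}\Exp T(u,u+x).
\]
This differs from $h(x)$, and from each $\Exp T(u,u+x)$, by at most $C$. It is subadditive on $\RR^2$, so \eqref{eq:shape} gives $g(x)\le H(x)\le C(|x|+1)$. By \eqref{A1}, and by the exponential moment when $|u-v|$ is bounded,
\begin{equation}\label{eq:conc}
\Prob\big(|T(u,v)-H(v-u)|\ge t\sigma(r)\big)\le Ce^{-ct}\qquad\text{if }|u-v|\le r .
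\end{equation}
Since \eqref{eq:conc} and \eqref{A3} are uniform in the position of the two points, everything below remains valid with the origin placed at any point of $\RR^2$.

Second, for $x,y\in\RR^2$ we let $\Gamma(x,y)$ be the continuous curve that goes straight from $x$ to $\lfloor x\rfloor$, follows the geodesic to $\lfloor y\rfloor$, and goes straight to $y$. As $v$ moves along this curve, $\lfloor v\rfloor$ visits the vertices of the geodesic in order. Hence $T(u,z)=T(u,v)+T(v,z)$ whenever $u,v,z$ occur on the curve in this order. Moreover, $T(u,v)$ is attained by a path whose edges all meet the part of the curve between $u$ and $v$.

\begin{notation}
Given $\be=\be_\theta\in S$, let $(v_1,v_2)$ be orthonormal coordinates with $v_1=v\cdot\be$. Let $\ell=\ell_{\be}$ be the linear functional with $\ell(\be)=g(\be)$ and $\ell(\bt)=0$, where $\bt=\bt_\theta$. Put
\[
\tT(u,v):=T(u,v)-\ell(v-u),\qquad\tH:=H-\ell,\qquad\tg:=g-\ell .
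\]
Then $\tT(u,z)\le\tT(u,v)+\tT(v,z)$, the function $\tH$ is subadditive, and $\tg$ is convex. A tangent line supports $\mathcal B$, so $|\ell|\le g$ and $0\le\tg\le\tH$. The Euclidean counterpart of $\tg$ is
\[
q(v):=|v|-v_1=\tfrac12|v|\,|\hat v-\be|^2 .
\]
From $v_2^2=q(v)(|v|+v_1)$ we get
\begin{equation}\label{eq:q}
q(v)\ge\frac{v_2^2}{2|v|},\qquad\text{and}\qquad q(v)\le\frac{v_2^2}{2v_1}\quad\text{if }v_1>0 .
\end{equation}
For $0<w\le r$, put $W:=(rw)^{1/2}$ and
\[
B(r,w):=[-r,r]\times[-W,W],\qquad\|v\|:=\max\{|v_1|/r,\,|v_2|/W\}.
\]
\end{notation}

The next lemma holds all the geometry we need. Part (ii) says that leaving $B(r,w)$ other than through its front costs at least a multiple of $w$.

\begin{lemma}\label{lem:geom}
Let $\be\in S$.
\begin{enumerate}[(i)]
\item We have $|\bt_2|\ge c$, and $\tg(v)\asymp q(v)$ for all $v\in\RR^2$.
\item There is $c_0>0$ such that the following holds for all $0<w\le r$. If $\|v\|\ge1$, $v_1<r\|v\|$ and $\|y-v\|\le1/2$, then $\tg(y)\ge c_0w\|v\|$.
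\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from $g(\be)=\ell(\be-(\be\cdot\bt)\bt)\le C|\bt_2|$. For the second, take $|v|=1$ and write $v=a\be+b\bt$, so that $|b|\asymp|v_2|$. Let $\delta\le1/2$ be as in \eqref{eq:good}. If $|b|\le\delta a$, then $\tg(v)\asymp b^2\asymp q(v)$ by \eqref{eq:good} and \eqref{eq:q}. Otherwise $q(v)\asymp1$ and $\tg(v)\le C$, and it remains to see that $\tg(v)\ge c$. If $a\le0$, then $\tg(v)\ge g(v)\ge c$. If $0<\delta a<|b|$, convexity gives $\tg(v)\ge\delta^{-1}|b|\min_\pm\tg(\be\pm\delta\bt)\ge c$.

(ii) Let $s=\|v\|$. Either $v_1=-sr$ or $|v_2|=sW$. In the first case $q(y)\ge-2y_1\ge sw$. In the second, $|y_2|\ge sW/2$ and $|y|\le3sr$, so $q(y)\ge sw/24$. Now apply (i).
\end{proof}

We next make \eqref{eq:conc} uniform over a box. The method is to join each point to a coarse grid by forward steps of geometrically varying length, and to reverse the inequality by extending the path at both ends. It goes back to \cite{BSS14} in solvable last passage percolation. It is used for rotationally invariant FPP, within an induction on scales, in \cite{AB}. (That paper also announces a companion on variance bounds for the lattice, which we have not seen.) What matters for us is that the conclusion has error $\eps w$, although the hypothesis tolerates nonrandom fluctuations of order $w$.

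\begin{proposition}\label{prop:chain}
Let $\be\in S$ and $K,r,t\ge1$, with $w:=t\sigma(r)\le r$. Suppose that
\begin{equation}\label{eq:hyp}
\tH(v)\le K\big(q(v)+t\sigma(|v|)\big)\qquad\text{for }|v|\le r .
\end{equation}
Let $0<\eps\le1$. With probability at least $1-C\eps^{-C}e^{-c\eps t}$, where $C,c$ may depend on $K$, the following holds. For all $u,v\in B(r,w)$ there are vectors $y,y'$, each within $\|\cdot\|$-distance $\eps$ of $v-u$, such that
\[
\tH(y)-\eps w\le\tT(u,v)\le\tH(y')+\eps w .
\]
\end{proposition}

\begin{proof}
We may assume $\eps t\ge1$. For $v\in B(r,w)$ and $j\ge1$, let $p_j(v)$ be a point of the grid $8^{-j}r\ZZ\times4^{-j}W\ZZ$ nearest to $v$, and put
\[
p_j^\pm(v):=p_j(v)\pm8^{-j}r\be .
\]
Call the ordered pairs $(p_j^-(v),p_{j+1}^-(v))$ and $(p_{j+1}^+(v),p_j^+(v))$ \emph{links of level $j$}. As $v$ varies, there are at most $C2^{10j}$ of them. The displacement $d$ of such a link satisfies $\frac14 8^{-j}r\le d_1\le2\cdot8^{-j}r$ and $|d_2|\le4^{-j}W$. Therefore
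\[
q(d)\le2^{1-j}w,\qquad|d|\le2\cdot4^{-j}r .
\]

Suppose $4^j\le r$. Then $\sigma(|d|)\le C4^{-\alpha j}\sigma(r)$, so \eqref{eq:hyp} gives $\tH(d)\le C2^{-\alpha j}w$. By \eqref{eq:conc} there is $C_1\ge1$ such that the link has $\tT\le C_12^{-\alpha j}w$, except with probability $C\exp(-c2^{\alpha j}t)$. This bound holds for all links of all such levels, except with probability
\[
\sum_{j\ge1}C2^{10j}\exp(-c2^{\alpha j}t)\le Ce^{-ct}.
\]

Let $m$ be the least positive integer with $C_1\sum_{j\ge m}2^{-\alpha j}\le\eps/6$. Then $2^m\le C\eps^{-1/\alpha}$ and $\|p_m^\pm(v)-v\|\le2\cdot4^{-m}\le\eps/2$. Let $J\ge m$ be least with $4^J>r$, so that $|p_J^\pm(v)-v|\le2$. The times $T(v,p_J^\pm(v))$ are among $Cr^2$ passage times over bounded distances. So $\tT(p_J^-(v),v)$ and $\tT(v,p_J^+(v))$ are at most $\eps w/6$ for every $v$, except with probability $Cr^2e^{-c\eps t\sigma(r)}$. This is at most $Ce^{-c\eps t}$, because $\sigma(r)\ge cr^\alpha$. Adding the links of levels $m\le j<J$, we obtain
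\begin{equation}\label{eq:links}
\tT(p_m^-(v),v)\le\eps w/3,\qquad\tT(v,p_m^+(v))\le\eps w/3\qquad\text{for all }v\in B(r,w).
\end{equation}

By \eqref{eq:links} and the triangle inequality,
\[
\tT(p_m^-(u),p_m^+(v))-\tfrac23\eps w\le\tT(u,v)\le\tT(p_m^+(u),p_m^-(v))+\tfrac23\eps w .
\]
At most $C\eps^{-C}$ pairs of points occur on the two sides, each at distance at most $Cr$. By \eqref{eq:conc}, except with probability $C\eps^{-C}e^{-c\eps t}$, every one of these pairs has $\tT$ within $\eps w/3$ of the value of $\tH$ at its displacement. Take $y$ and $y'$ to be the two displacements.
\end{proof}

\section{Upper bound on nonrandom fluctuations}\label{sec:nrf}

For isotropic models, \cite{DW} bounds $h-g$ by $\sigma$ times any iterated logarithm, by feeding each bound back into an entropy estimate. The bound $O(\sigma)$ for isotropic models appears in \cite[Theorem~1.5]{AleUni}; see also \cite{BSS23,AB}. We prove it on the lattice, assuming only local curvature.

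As \cite[Remark~1.8]{AleUni} points out, the method behind Proposition~\ref{prop:chain} seems to presuppose this very bound. We break the circle by applying the proposition with the best constant $A$ in the desired inequality, and showing that $A$ cannot be large. Step~2 below adapts the halving argument of \cite[Lemmas~4.1 and~4.2]{HN}. Step~3 takes from \cite{Ale97} the idea of writing a vector as a sum of efficient increments and a short remainder; with curvature, one increment suffices.

\begin{theorem}\label{thm:nrf}
If $\hat x\in S$, then $H(x)\le g(x)+C\sigma(|x|)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a nearly worst point.} Let $\phi:=H-g$. For $\kappa>0$ put
\[
\psi(v):=|v|\big(\kappa+\dist(\hat v,S)^2\big),\qquad A:=\sup_{v\ne0}\frac{\phi(v)-\psi(v)}{\sigma(|v|)} .
\]
By \eqref{eq:shape}, $A$ is finite. It suffices to bound $A$ independently of $\kappa$, for then we can let $\kappa\to0$. Let $\delta\in(0,1/3)$ be a constant to be fixed in Step~3. Suppose that $A$ exceeds a large threshold, which depends on $\delta$ but not on $\kappa$. In this proof, $C$ and $c$ do not depend on $\delta$, $\kappa$ or $A$.

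Choose $x\neq 0$ with $\phi(x)\ge\psi(x)+\frac12A\sigma(|x|)$. Put $R:=|x|$, $\be:=\hat x$ and $\rho:=\phi(x)/R$, so that
\begin{equation}\label{eq:worst}
A\sigma(R)\le2\rho R,\qquad\kappa+\dist(\be,S)^2\le\rho .
\end{equation}
Since $A\sigma(1)\le2\phi(x)\le C(R+1)$, a large $A$ forces $R$ to be large, and then $\rho$ is small by \eqref{eq:shape}. In particular $\delta R\ge1$, and $\be$ lies in a fixed compact neighborhood of $S$ consisting of good vectors. We use the notation of Section~\ref{sec:prelim} for this $\be$; note that $\tH(x)=\rho R$.

By \eqref{eq:worst}, $\psi(v)\le|v|(2\rho+2|\hat v-\be|^2)=2\rho|v|+4q(v)$. The definition of $A$ and Lemma~\ref{lem:geom}(i) now give
\begin{equation}\label{eq:apriori}
\tH(v)=\tg(v)+\phi(v)\le C\big(q(v)+\rho|v|+A\sigma(|v|)\big)\qquad\text{for all }v .
\end{equation}

\emph{Step 2: a short efficient increment.} For $j\ge0$ put
\[
r_j:=(3/2)^j\delta R,\qquad t_j:=\frac{\rho r_j}{\sigma(r_j)},\qquad\mu_j:=\inf\Big\{\frac{\tH(y)}{\rho y_1}:0<y_1\le r_j\Big\}.
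\]
By \eqref{eq:worst} and \eqref{A2},
\begin{equation}\label{eq:tj}
t_j\ge c\,\delta A\,(3/2)^{(1-\beta)j}.
\end{equation}
Taking $y=r_j\be$ shows that $\mu_j\to0$. With $c_0$ from Lemma~\ref{lem:geom}(ii), we claim that for $j\ge1$,
\begin{equation}\label{eq:halve}
\mu_j<c_0/2\quad\Longrightarrow\quad\mu_{j-1}\le\mu_j+Ct_j^{-1/2}.
\end{equation}

Write $r=r_j$, $t=t_j$, $w=t\sigma(r)=\rho r$ and $\eps=t^{-1/2}$. Let $y$ satisfy $0<y_1\le r$ and $\tH(y)=\mu\rho y_1$ with $\mu<c_0/2$. We must show that $\mu_{j-1}\le\mu+C\eps$, and we may assume $y_1>2r/3$. As $\tg(y)<c_0w$, Lemma~\ref{lem:geom}(ii) gives $y\in B(r,w)$.

For $|v|\le r$ we have $\rho|v|\le Ct\sigma(|v|)$ by \eqref{A2}, and $A\le Ct/\delta$ by \eqref{eq:tj}. So \eqref{eq:apriori} implies \eqref{eq:hyp} with $K=C/\delta$. Here $\eps t=t^{1/2}$, and $t$ is large. Hence, by Proposition~\ref{prop:chain} and \eqref{eq:conc}, there is a configuration in which the conclusion of the proposition holds and also $\tT(0,y)\le\tH(y)+\eps w$.

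In this configuration, let $v$ be the first point of $\Gamma(0,y)$ with $v_1=y_1/2$ or $\|v\|=1$. Since $\tT(0,v)+\tT(v,y)=\tT(0,y)$, there are $y',y''$ within $\|\cdot\|$-distance $\eps$ of $v$ and $y-v$ respectively, such that
\begin{equation}\label{eq:split}
\tH(y')+\tH(y'')\le\tH(y)+3\eps w<c_0w .
\end{equation}
Both terms on the left are nonnegative, so Lemma~\ref{lem:geom}(ii) rules out $\|v\|=1$. Thus $v_1=y_1/2$. Consequently $y_1'$ and $y_1''$ lie in $(0,r_{j-1}]$, and their sum is at least $y_1-2\eps r$. Dividing \eqref{eq:split} by $\rho y_1$ gives $(1-3\eps)\mu_{j-1}\le\mu+5\eps$. This proves \eqref{eq:halve}.

By \eqref{eq:tj}, $\sum_jt_j^{-1/2}\le C(\delta A)^{-1/2}$, which is small. We can therefore iterate \eqref{eq:halve} downward from arbitrarily large $j$, and we find $\mu_0\le C(\delta A)^{-1/2}<\delta^2$. So there is a vector $y$ with
\[
0<y_1\le\delta R,\qquad\tH(y)\le\delta^2\rho y_1 .
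\]

\emph{Step 3: the contradiction.} Let $Y$ be a positive integer multiple of $y$ with $(1-2\delta)R\le Y_1\le(1-\delta)R$. By subadditivity, $\tH(Y)\le\delta^2\rho R$. Hence $q(Y)\le C\delta^2\rho R$ and $|Y|=Y_1+q(Y)\le2R$, and \eqref{eq:q} gives $Y_2^2\le C\delta^2\rho R^2$.

The remainder $z:=x-Y$ has $\delta R\le z_1\le2\delta R$ and $z_2=-Y_2$. By \eqref{eq:q}, $q(z)\le C\delta\rho R$, and so $|z|\le3\delta R$. Using \eqref{eq:apriori}, then \eqref{A2} and \eqref{eq:worst}, we get
\[
\rho R=\tH(x)\le\tH(Y)+\tH(z)\le C\delta\rho R+CA\sigma(3\delta R)\le C\delta^\alpha\rho R .
\]
This is false if $\delta$ is fixed so that $C\delta^\alpha<1$.
\end{proof}

\begin{remark}\label{rem:free}
Apply Theorem~\ref{thm:nrf} to a compact neighborhood of $S$ consisting of good vectors. If $\be\in S$ and $\hat v$ is outside this neighborhood, then $|v|\le Cq(v)$. Hence $\tH(v)\le C(q(v)+\sigma(|v|))$ for all $v$. From now on, \eqref{eq:hyp} holds automatically, with a fixed $K$.
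\end{remark}

\section{Wandering of geodesics}\label{sec:wand}

We now bound the wandering of a geodesic near one endpoint, uniformly in its length. Passing such a bound from large scales to small ones is an idea of \cite{New}, used also in \cite[Theorem~3]{BSaS} and in \cite{Gan}. Because Proposition~\ref{prop:chain} is uniform in the endpoints, we need no auxiliary geodesics and no separate treatment of backtracking.

\begin{theorem}\label{thm:wand}
There is $c_1\in(0,1/4]$ with the following property. Let $\be\in S$, $n>0$ and $k,t\ge1$, with $t\sigma(k)\le c_1k$. With probability at least $1-Ce^{-ct}$, every point $v$ of $\Gamma(0,n\be)$ with $v_1\le k$ satisfies
\[
v_1\ge-k\qquad\text{and}\qquad|v_2|\le t^{1/2}\Delta(k).
\]
\end{theorem}

\begin{proof}
Fix $\gamma$ with $(1+\beta)/2<\gamma<1$. Let $M$ be a large constant, chosen below. We may assume that $t$ is large in terms of $M$. For $j\ge0$ put
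\[
r_j:=M^jk,\qquad w_j:=M^{(2\gamma-1)j}t\sigma(k),\qquad B_j:=B(r_j,w_j),
\]
and let $\|\cdot\|_j$ be the norm attached to $B_j$. The half-width of $B_j$ is $W_j=M^{\gamma j}t^{1/2}\Delta(k)\le c_1^{1/2}r_j$. By \eqref{A2},
\begin{equation}\label{eq:grow}
w_j/\sigma(r_j)\ge ctM^{(2\gamma-1-\beta)j}.
\end{equation}

Consider the event that the following two statements hold for every $j\ge0$.
\begin{enumerate}[(a)]
\item The conclusion of Proposition~\ref{prop:chain} holds in $B_{j+1}$ with $\eps=M^{-2}$.
\item If $n\le r_{j+1}$, then $\tT(0,n\be)\le w_j/M$.
\end{enumerate}
In (a), the errors in position are at most $1/2$ in $\|\cdot\|_j$, and the errors in time are at most $M^{-2}w_{j+1}\le w_j/M$. In (b), $\tH(n\be)\le C\sigma(r_{j+1})$ by Theorem~\ref{thm:nrf}. Summing the failure probabilities with \eqref{eq:conc} and \eqref{eq:grow}, we see that the event has probability at least $1-C_Me^{-c_Mt}$. We work on this event. The constants $C$ below do not depend on $M$.

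Suppose that the conclusion fails. The geodesic is bounded, so there is a largest $j\ge0$ for which it contains a point $v\notin B_j$ with $v_1\le r_j$. Follow the geodesic from $v$ until its first coordinate reaches $r_{j+1}$ or it ends, and call the point reached $z$. By the maximality of $j$, both $v$ and $z$ lie in $B_{j+1}$. Put $s:=\|v\|_j>1$. By (a) and Lemma~\ref{lem:geom}(ii),
\begin{equation}\label{eq:cost}
c_0sw_j-w_j/M\le\tT(0,v)=\tT(0,z)-\tT(v,z).
\end{equation}
We show that the right side is at most $CM^{\gamma-1}sw_j$. For large $M$ this is a contradiction.

If $z$ is the endpoint $n\be$, the right side is at most $2w_j/M$, by (b), (a) and $\tH\ge0$.

Otherwise $z_1=r_{j+1}$. By (a) there are $y,y'$ within $\|\cdot\|_j$-distance $1/2$ of $z$ and $z-v$ respectively, such that
\[
\tT(0,z)-\tT(v,z)\le\tH(y)-\tH(y')+2w_j/M\le\tg(y)-\tg(y')+3w_j/M .
\]
The last step uses Theorem~\ref{thm:nrf}: if $c_1$ is small, $\hat y$ lies in a fixed compact set of good vectors, so $\tH(y)-\tg(y)\le C\sigma(r_{j+1})\le w_j/M$.

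Let $\lambda:=\|y-y'\|_j\le2s$. We may assume $\lambda>0$, and we put $y^*:=y+M^\gamma(y-y')/\lambda$. For large $M$ we have $y_1^*\ge Mr_j/2$ and $|y_2^*|\le3M^\gamma W_j$. Hence $\tg(y^*)\le CM^{2\gamma-1}w_j$, by \eqref{eq:q} and Lemma~\ref{lem:geom}(i). Convexity of $\tg$ along the line through $y',y,y^*$ gives
\[
\tg(y)-\tg(y')\le\lambda M^{-\gamma}\big(\tg(y^*)-\tg(y)\big)\le CM^{\gamma-1}sw_j ,
\]
as required.
\end{proof}

\section{Upper bound of the transverse increments}\label{sec:up}

We prove a version of Theorem~\ref{thm:up} for a disc, uniformly in the direction. A single geodesic, started behind the disc, controls the passage times from all of its points.

\begin{proposition}\label{prop:inc}
For $\be\in S$, $1\le k\le n$ and $t>0$,
\[
\Prob\Big(\sup_{|u|\le\Delta(k)}|T(0,n\be+u)-T(0,n\be)-\ell_{\be}(u)|\ge t\sigma(k)\Big)\le Ce^{-ct}.
\]
\end{proposition}

\begin{proof}
We may take $S$ symmetric. Move the origin to $n\be$ and replace $\be$ by $-\be$. Since $\ell_{-\be}=-\ell_{\be}$, the supremum becomes
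\[
O:=\sup_{|u|\le\Delta(k)}|\tT(u,x)-\tT(0,x)|,\qquad x:=n\be .
\]
It suffices to prove that $\Prob(O>Ct\sigma(k))\le Ce^{-ct}$ for $t\ge1$. Put $w:=t\sigma(2k)$.

\emph{Case I: $w>c_1k$.} Then $\Delta(k)\le Ck\le Ct\sigma(k)$ and $t\ge ck^{1-\beta}$. We have $O\le Ck+\max_{|u|\le\Delta(k)}T(0,u)$, and the maximum involves at most $Ck^2$ passage times, each with mean at most $Ck$. By \eqref{eq:conc}, $\Prob(O>Ct\sigma(k))\le Ck^2e^{-ct}$. The factor $k^2$ is absorbed by decreasing $c$.

\emph{Case II: $w\le c_1k$.} Then $\Delta(k)\le k/2$. Let $p:=-k\be$, and let $z$ be the first point of $\Gamma(p,x)$ with $z_1=k$. Apply Theorem~\ref{thm:wand} from $p$ at scale $2k$, and Proposition~\ref{prop:chain} in $B(2k,w)$ with $\eps=1/8$. Except with probability $Ce^{-ct}$, both conclusions hold, and in particular $z\in B(2k,w)$.

Let $|u|\le\Delta(k)$. Each of $u-p$, $z-u$ and $z-p$ has first coordinate at least $k/2$. A vector $y$ within $\|\cdot\|$-distance $1/8$ of one of them has $k/4\le y_1\le3k$ and $y_2^2\le Ckw$, so $0\le\tH(y)\le Cw$ by Remark~\ref{rem:free}. Therefore $|\tT(p,u)|$, $|\tT(u,z)|$ and $|\tT(p,z)|$ are all at most $Cw$. The triangle inequality and the identity $\tT(p,x)=\tT(p,z)+\tT(z,x)$ give
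\[
\tT(p,z)-\tT(p,u)\le\tT(u,x)-\tT(z,x)\le\tT(u,z).
\]
So every $\tT(u,x)$ is within $Cw$ of $\tT(z,x)$, and $O\le Ct\sigma(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Take $\be=\be_{\theta_0}$, $L_0=\Delta(1)$ and $k=\Delta^{-1}(L)$. Since $\ell(\bt_{\theta_0})=0$, the quantity $\mathcal D(n,L)$ is at most twice the supremum in Proposition~\ref{prop:inc}.
\end{proof}

\section{Lower bound of the variance of the transverse increments}\label{sec:low}

We now assume \eqref{A3} as well. Move the origin to $n\be_{\theta_0}$, put $\be:=-\be_{\theta_0}$, and let $S$ be a compact neighborhood of $\be$ consisting of good vectors. The increment in Theorem~\ref{thm:low} becomes
\[
Z:=T(0,x)-T(b,x),\qquad x:=n\be,\quad b:=L\bt_{\theta_0},
\]
and $|b_2|\ge cL$ by Lemma~\ref{lem:geom}(i). We will fix first a large $t$, then a small $\delta\in(0,1/3)$, and finally take $L$ large. The constants $C,c$ do not depend on $t$ or $\delta$. Put
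\[
k:=\delta\Delta^{-1}(L)\le\delta n,\qquad W:=t^{1/2}\Delta(k)\le(t\delta)^{1/2}L,\qquad I:=\{k\}\times[-W,W].
\]
As $L\to\infty$ we have $W\to\infty$, $W/k\to0$ and $L/k\to0$. So for large $L$, the vectors of $I$ and the vector $x-b$ have directions in $S$, and Theorem~\ref{thm:wand} applies at the scales $k$ and $3k$. Write $X(v):=T(0,v)-H(v)$. After halving $\eps_0$, assumption \eqref{A3} gives
\begin{equation}\label{eq:A3}
\Prob\big(\pm X(v)\ge\eps_0\sigma(k)\big)\ge\eps_0\qquad\text{for }v\in I .
\end{equation}

The idea of the next lemma, to slow down short pieces and combine them by positive correlation, is from \cite[Section~6]{Gan}. Here the number of pieces is only $Ct^{1/2}$. The resulting probability is thus much larger than the probability $Ce^{-ct}$ that the geodesic misses $I$, which allows $t$ to be a constant.

\begin{lemma}\label{lem:slow}
For large $L$, $\ \Prob\big(X(v)\ge0\text{ for all }v\in I\big)\ge\exp(-Ct^{1/2})$.
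\end{lemma}

\begin{proof}
Let $v\in I$ and $\lambda\in(0,1)$, with $\lambda k\ge1$. By Proposition~\ref{prop:inc} in direction $\hat v$,
\[
\Exp\sup_{|u|\le\Delta(\lambda k)}|T(0,v+u)-T(0,v)-\ell_{\hat v}(u)|\le C\sigma(\lambda k).
\]
In particular $|H(v+u)-H(v)-\ell_{\hat v}(u)|\le C\sigma(\lambda k)$ for these $u$. Therefore
\[
\Exp\sup_{|u|\le\Delta(\lambda k)}|X(v+u)-X(v)|\le C\lambda^\alpha\sigma(k).
\]
Fix $\lambda$ so that the right side is at most $\eps_0^2\sigma(k)/2$. By Markov's inequality and \eqref{eq:A3}, with probability at least $\eps_0/2$ we have $X\ge0$ on the whole disc of radius $\Delta(\lambda k)$ about $v$. This event is increasing. By \eqref{A2}, at most $Ct^{1/2}$ such discs cover $I$, and Harris's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\omega$ be the configuration of weights, and let $\omega''$ be an independent copy. Let $\omega'$ agree with $\omega''$ on the edges that meet the rectangle
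\[
Q:=[-2k,k-W]\times[-2W,2W],
\]
and with $\omega$ on all other edges. Primes on $T$, $\Gamma$ and $Z$ indicate the configuration. Let $v$ be the last point of $\Gamma(0,x)$ with $v_1=k$; it depends only on $\omega$. Define four events.
\begin{itemize}
\item[$\event_1$:] $v\in I$ and $T(0,v)\ge H(v)$.
\item[$\event_2$:] $T''(0,v)\le H(v)-\eps_0\sigma(k)$, and $\Gamma''(0,v)$ stays in $Q$ until it reaches a point $u$ with $|u-v|\le4W$.
\item[$\event_3$:] $T'(y,z)\le T''(y,z)+\eps_0\sigma(k)/2$ whenever $z\in I$ and $|y-z|\le4W$.
\item[$\event_4$:] $\Gamma'(b,x)$ stays at distance more than $1$ from $Q$.
\end{itemize}

Suppose that all four occur. Then $T'(0,u)\le T''(0,u)$, and so
\[
T'(0,v)\le T''(0,u)+T'(u,v)\le T''(0,v)+\tfrac12\eps_0\sigma(k)\le T(0,v)-\tfrac12\eps_0\sigma(k).
\]
After $v$, the curve $\Gamma(0,x)$ stays at distance at least $W>1$ from $Q$, so $T'(v,x)\le T(v,x)$. Adding the two bounds gives $T'(0,x)\le T(0,x)-\eps_0\sigma(k)/2$. Also $\event_4$ implies $T(b,x)\le T'(b,x)$. Hence
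\begin{equation}\label{eq:gap}
Z-Z'\ge\eps_0\sigma(k)/2\qquad\text{on }\event_1\cap\event_2\cap\event_3\cap\event_4 .
\end{equation}
It remains to estimate the four probabilities.

\emph{The event $\event_1$.} Lemma~\ref{lem:slow} and Theorem~\ref{thm:wand} give $\Prob(\event_1)\ge\exp(-Ct^{1/2})-Ce^{-ct}$.

\emph{The event $\event_2$.} Condition on $\omega\in\event_1$, which fixes $v$. Let $u$ be the first point of $\Gamma''(0,v)$ with $u\cdot\hat v=k-2W$. Apply Theorem~\ref{thm:wand} in direction $\hat v$ at scale $k$. Except with probability $Ce^{-ct}$, every point of $\Gamma''(0,v)$ up to $u$ has the form $a\hat v+\zeta$, where $-k\le a\le k-2W$, $\zeta\perp\hat v$ and $|\zeta|\le W$. These points lie in $Q$, because $|\hat v_2|\le W/k$. Moreover $|u-v|\le4W$, because $|v|\le k+W$. With \eqref{eq:A3}, this gives $\Prob(\event_2\mid\event_1)\ge\eps_0-Ce^{-ct}$.

\emph{The event $\event_3$.} At most $Ck^4$ pairs of lattice points are involved, each at distance at most $5W$. By \eqref{eq:conc}, applied to $T'$ and to $T''$,
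\[
\Prob(\event_3^c)\le Ck^4\exp\big(-c(k/W)^\alpha\big).
\]
This tends to $0$ as $L\to\infty$, since $k/W\ge ct^{-1/2}k^{(1-\beta)/2}$.

\emph{The event $\event_4$.} For large $L$, a point $y$ within distance $1$ of $Q$ satisfies $|y-b|\le3k$ and $|y_2|\le3(t\delta)^{1/2}L$. The unit vector in the direction of $x-b$ has second coordinate at most $2L/n$ in absolute value. Apply Theorem~\ref{thm:wand} from $b$, in this direction, at scale $3k$. Except with probability $Ce^{-ct}$, every $y\in\Gamma'(b,x)$ with $|y-b|\le3k$ has
\[
|y_2-b_2|\le6kL/n+t^{1/2}\Delta(3k)\le\big(6\delta+(3t\delta)^{1/2}\big)L .
\]
Since $|b_2|\ge cL$, the two bounds on $y_2$ are incompatible when $t\delta$ is small. In that case $\Prob(\event_4^c)\le Ce^{-ct}$.

Now fix $t$ so large that the lower bounds for $\Prob(\event_1)$ and $\Prob(\event_2\mid\event_1)$ are positive and
\[
2p:=\big(\exp(-Ct^{1/2})-Ce^{-ct}\big)\big(\eps_0-Ce^{-ct}\big)-Ce^{-ct}>0 .
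\]
Then fix $\delta$ as required for $\event_4$. For all large $L$, uniformly in $n\ge\Delta^{-1}(L)$, the event in \eqref{eq:gap} has probability at least $p$. Since $Z$ and $Z'$ have the same law,
\[
4\Var Z\ge\Exp(Z-Z')^2\ge p\,\eps_0^2\sigma^2(k)/4 .
\]
Finally, $\sigma(k)\ge c\delta^\beta\sigma(\Delta^{-1}(L))$ by \eqref{A2}. This proves Theorem~\ref{thm:low}.
\end{proof}

\end{document}
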